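\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\h}{{\cal H}_{CK}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\tr}{\triangleright}
\newtheorem{theo}{\indent Theorem}
\newtheorem{lemme}[theo]{\indent Lemma}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{cor}[theo]{\indent Corollary}
\newtheorem{defi}[theo]{\indent Definition}

\title{Hopf subalgebras of the Connes-Kreimer algebra\\ generated by a series of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Foissy determined the formal series $P$ for which the solution of $X=B^+(P(X))$ generates a Hopf subalgebra of the Connes-Kreimer algebra. We remove the equation. Let $X=\sum x_n$, where $x_n$ is any linear combination of rooted trees of weight $n$, and assume only that deleting a leaf of $x_n$ in all possible ways gives a nonzero result for large $n$. We find all such $X$ which generate a Hopf subalgebra. They form nine families: seven have at most two scalar parameters, and two are explicit beyond a free initial segment. We deduce, with no hypothesis on $X$, all the graded copies of the Fa\`a di Bruno algebra generated by linear combinations of trees. Finally, we show that the initial segments, as well as the series excluded by our hypothesis, encode arbitrary systems of polynomial equations.

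\tableofcontents

\section*{Introduction}

Several classical Hopf subalgebras of the Connes-Kreimer algebra $\h$ have one generator in each degree, and this generator is a linear combination of trees. This holds for ladders, for corollas, for the Connes-Moscovici subalgebra \cite{CK}, and for the subalgebras given by Dyson-Schwinger equations \cite{BK}. By the main theorem of \cite{F1}, the solution $X_P$ of $X=B^+(P(X))$, with $P(0)=1$, generates a Hopf subalgebra exactly when
$$(1-\alpha\beta h)P'(h)=\alpha P(h)$$
for some scalars $\alpha,\beta$. This was later extended to systems, to several grafting operators and to multigradings \cite{F2,F3,F4}. In all these results the generators are assumed to solve an equation, and it is observed in \cite{F1} that the Connes-Moscovici subalgebra is missed.

The problem without an equation is studied by Dugan, Foissy and Yeats \cite{DFY}. They encode a Hopf subalgebra generated by $x_1,x_2,\ldots$ by the coefficients $\mu(i,j)$ of $x_i\otimes x_j$ in $\Delta(x_{i+j})$. They classify the {\it strong} sequences, for which all the functions $j\mapsto\mu(i,j)$ are polynomials of bounded degree. The {\it weak} sequences, for which only $j\mapsto\mu(1,j)$ is required to be polynomial, are not classified there.\\

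Here we make no assumption of polynomiality. We only ask that $\mu(1,j)\neq0$ for large $j$, and call such series {\it regular}. This covers the nontrivial Hopf solutions of \cite{F1}, and the strong and weak sequences of every order. We obtain:
\begin{enumerate}
\item The list of all Hopf subalgebras generated by a regular series (theorem \ref{main}).
\item The list of all Fa\`a di Bruno subalgebras generated by a series of trees, for which regularity turns out to be automatic (corollary \ref{fdb}).
\item A universality theorem (theorem \ref{univ}). Two families of our list contain a finite initial segment, which we do not classify, and we do not classify the non regular series either. We prove that either task contains the problem of solving arbitrary polynomial systems.
\end{enumerate}
Planar trees, which are also treated in \cite{F1}, are not considered.

The first five families of the list consist of strong sequences, so they fall under \cite{DFY}. Pre-Lie products of the shape (\ref{dens}) below, and analogues of our sixth family, are known on the full Witt algebra \cite{Ch,KCB}, and the use of density modules to find them comes from this literature. The main point of theorem \ref{main} is that the list is complete. Its proof uses two classification theorems, due to Fialowski \cite{Fi} and to Millionshchikov \cite{Mi}. The encoding of equations in theorem \ref{univ} is in the spirit of Mn\"ev's theorem \cite{Mn}.\\

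Section 1 collects the results we quote. Section 2 introduces arrays and states the main theorem. Its two implications are proved in sections 3 and 4. Section 5 deals with Fa\`a di Bruno subalgebras, and section 6 with non regular series.\\

{\bf Notations.}
\begin{enumerate}
\item The base field $K$ has characteristic zero.
\item For a sequence $f$, we put $Df(k)=f(k)-f(k+1)$. A property holds {\it eventually} if it holds for all large values of the index. We say that $f$ {\it has degree $p$} if it is eventually equal to a nonzero polynomial of degree $p$.
\end{enumerate}

\section{Preliminaries}

\subsection{Rooted trees and pre-Lie algebras}

Let $T$ be the vector space spanned by rooted trees, graded by the weight (the number of vertices). Then $\h=S(T)$, and the coproduct of a tree is
$$\Delta(t)=t\otimes1+1\otimes t+\sum_{c}P^c(t)\otimes R^c(t),$$
where $c$ runs over the admissible cuts and $R^c(t)$ is the part containing the root. We write $\bullet$ for the tree of weight $1$ and $B^+$ for the grafting of a forest on a new root. If $t$ has weight at least $2$, $\nabla(t)$ is the sum, over the leaves of $t$, of the trees obtained by deleting this leaf.

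A {\it pre-Lie algebra} is a space with a product such that
$$x\cdot(y\cdot z)-y\cdot(x\cdot z)=[x,y]\cdot z,\qquad\mbox{where }[x,y]=x\cdot y-y\cdot x.$$
It is a Lie algebra, and a module over this Lie algebra by left multiplication. The component $T\to T\otimes T$ of $\Delta$ defines a product on the graded dual $T^*$. We use two facts.
\begin{enumerate}
\item $T^*$ is the free pre-Lie algebra on its generator of degree $1$ \cite{CL}.
\item For $k\geq1$, the transpose of the component $T\to S^k(T)\otimes T$ of $\Delta$ is a linear combination of iterated pre-Lie products of its $k+1$ arguments \cite{OG}.
\end{enumerate}

\subsection{The Fa\`a di Bruno Lie algebra}

The graded dual of the Fa\`a di Bruno Hopf algebra is the enveloping algebra of the Lie algebra $\w$ with basis $(e_i)_{i\geq1}$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$.

\begin{theo}[Fialowski \cite{Fi}]\label{fial}
Let $\g=\bigoplus_{i\geq1}\g_i$ be a graded Lie algebra with $\dim\g_i=1$ for all $i$ and $[\g_1,\g_i]=\g_{i+1}$ for all $i\geq2$. As a graded Lie algebra, $\g$ is isomorphic to $\w$ or to one of two algebras $\mathfrak m_0$, $\mathfrak m_2$. In the last two, $[\g_i,\g_j]=0$ for all $i,j\geq3$.
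\end{theo}

\begin{theo}[Millionshchikov \cite{Mi}]\label{mill}
Let $V$ be a graded $\w$-module with basis $(v_k)_{k\geq k_0}$, such that $e_1v_k=v_{k+1}$ and $e_2v_k=f(k)v_{k+2}$. Then either $f$ is eventually constant, or there are $u,v\in K$ such that eventually
$$f(k)=\frac{k+v}{(k+u)(k+u+1)}.$$
\end{theo}

{\bf Remark.} In \cite{Mi}, the modules of this kind of finite dimension at least $10$ are listed (``type $(1,\ldots,1)$''). Up to the normalization of $e_2$, one of the two formulas holds in each of them, except possibly for the first and the last value of $f$. The statement above follows by considering the quotients of $V$. No extension of $K$ is needed for $u$ and $v$: the rational function $f$ is defined over $K$, and if it has two poles they differ by $1$.\\

For $a,b\in K$, the {\it density module} $M_{a,b}$ has basis $(u_k)_{k\in\mathbb Z}$, with $e_iu_k=(a+bi+k)u_{i+k}$. In large degrees it corresponds to $u=a+b$ and $v=a+2b$. The modules $M_{a,0}$ and $M_{a,1}$ give the same function $f$. So, in the second case of theorem \ref{mill}, $V$ is isomorphic in large degrees to some $M_{a,b}$ with $b\neq0$.

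\subsection{A lemma on commutative algebras}

\begin{lemme}\label{comm}
Let $B=\bigoplus_{i\geq s}B_i$, $s\geq1$, be a graded commutative associative algebra, with $\dim B_i=1$ for all $i\geq s$ and $B^2\neq0$. Let $\partial$ be a derivation such that $\partial B_i=B_{i+1}$ for all $i\geq s$. Then $(B,\partial)$ is isomorphic to $(z^sK[z],z^2\frac d{dz})$, with $z$ of degree $1$.
\end{lemme}

{\bf Proof.} A nonzero graded subspace stable under $\partial$ has finite codimension. This applies to $B^2$, so $B$ is finitely generated. In characteristic zero, the nilradical is stable under $\partial$. If it were nonzero, all homogeneous elements would be nilpotent and $B$ would be finite-dimensional. So $B$ is reduced. If $x\in B_i$ and $y\in B_j$ are nonzero, then $x^j$ and $y^i$ are nonzero and proportional, so $x^jy^i\neq0$. Hence $B$ has no zero divisors.

Choose $b_i\in B_i\setminus\{0\}$ and put $z=b_{s+1}/b_s$ in the field of fractions. Then $b_{i+1}/b_i\in K^*z$ for all $i$, and $b_s\in K^*b_{2s}/b_s=K^*z^s$. So $B_i=Kz^i$. As $\partial(z^s)\in K^*z^{s+1}$, we have $\partial z\in K^*z^2$, and it remains to rescale $z$. $\Box$

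\section{Subalgebras associated to a series of trees}

\subsection{Construction}

\begin{defi}\textnormal{A {\it series of trees} is a formal sum $X=\sum_{n\geq1}x_n$, with $x_1=\bullet$ and $x_n\in T$ homogeneous of weight $n$, possibly zero. The subalgebra of $\h$ generated by the $x_n$ is denoted by $\A_X$. We say that $X$ is {\it regular} if $\nabla(x_n)\neq0$ for all large $n$.}
\end{defi}

{\bf Example.} Let $P=1+p_1h+p_2h^2+\ldots$ and $X_P=\sum x_n$. For $n\geq2$, the coefficient of the ladder in $\nabla(x_{n+1})$ is $p_1^{n}+2(n-1)p_1^{n-2}p_2$. So $X_P$ is regular as soon as $p_1\neq0$. When $p_1=0$, only $P=1$ gives a Hopf subalgebra \cite{F1}.

\begin{defi}\textnormal{Let $\mu:\mathbb N^*\times\mathbb N^*\to K$. We put $C(i,j)=\mu(i,j)-\mu(j,i)$ and $S(\mu)=\{1\}\cup\{i+j\mid\mu(i,j)\neq0\}$.
\begin{enumerate}
\item $\mu$ is an {\it array} if it vanishes outside $S(\mu)\times S(\mu)$ and if, for all $i,j,k\geq1$,
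\begin{equation}\label{PL}
\mu(j,k)\mu(i,j+k)-\mu(i,k)\mu(j,i+k)=C(i,j)\mu(i+j,k).
\end{equation}
\item The arrays $\mu(i,j)$ and $\frac{c_ic_j}{c_{i+j}}\mu(i,j)$, where all $c_n\in K^*$, are {\it equivalent}.
\item A {\it head of length $s$} is an array such that $\max S(\mu)=s$ and $C(i,j)=0$ whenever $i+j=s$.
\end{enumerate}}
\end{defi}

An array defines a graded pre-Lie algebra $\g_\mu$ generated by $e_1$, with basis $(e_n)_{n\in S(\mu)}$ and product $e_i\cdot e_j=\mu(i,j)e_{i+j}$. We put $e_n=0$ if $n\notin S(\mu)$. The following correspondence is that of \cite{DFY}. We recall its proof, since we allow $x_n=0$.

\begin{prop}\label{dict}
The Hopf subalgebras of the form $\A_X$ are in bijection with the equivalence classes of arrays. The subalgebra $\A_\mu$ attached to $\mu$ has generators $x_n$ such that the component of $\Delta(x_n)$ in $T\otimes T$ is $\sum_{i+j=n}\mu(i,j)x_i\otimes x_j$.
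\end{prop}

{\bf Proof.} Let $V=Vect(x_n,\:n\geq1)$, so that $\A_X=S(V)$. If $\A_X$ is Hopf, the component of $\Delta(V)$ in $T\otimes T$ lies in $V\otimes V$, so $V^\perp$ is a two-sided ideal of $T^*$. Conversely, if $V^\perp$ is an ideal, the second fact of section 1.1 gives $\Delta(x)-x\otimes1\in S(V)\otimes V$ for $x\in V$, so $\A_X$ is Hopf. By freeness, the quotients $T^*/V^\perp$ obtained in this way are exactly the $\g_\mu$, and $(x_n)$ can be chosen dual to $(e_n)$. Equivalence corresponds to a change of homogeneous basis. A rescaling of $e_1$ has no effect, because $e_n\mapsto c^ne_n$ is an automorphism. $\Box$\\

In particular $\nabla(x_{n+1})=\mu(1,n)x_n$, so regularity means that $\mu(1,n)\neq0$ for large $n$. The generators are computed by evaluating trees in $\g_\mu$. For instance, $x_2=\mu(1,1)B^+(\bullet)$ and
$$x_3=\mu(1,1)\left(\mu(2,1)B^+(B^+(\bullet))+\tfrac12C(1,2)B^+(\bullet\bullet)\right).$$

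\subsection{Main theorem}

\begin{theo}\label{main}
Let $X$ be a series of trees. The two following conditions are equivalent.
\begin{enumerate}
\item $X$ is regular and $\A_X$ is a Hopf subalgebra of $\h$.
\item $\A_X=\A_\mu$, where $\mu$ belongs to one of the families below.
\end{enumerate}
The scalars $a,b,c\in K$ are arbitrary, provided that $\mu(1,1)\neq0$ and that no denominator vanishes. Every such $\mu$ is an array.
\begin{itemize}
\item[\rm(F1)] $\mu(i,j)=1$ if $i<m$, $c$ if $i=m$, and $0$ if $i>m$, with $m\geq2$.
\item[\rm(F2)] $\mu(i,j)=1+cj\,\delta_{i,m}$, with $m\geq1$.
\item[\rm(F3)] $\mu(i,j)=1+\dfrac j{a+bi}$ if $m$ divides $i$, and $1$ otherwise, with $m\geq1$.
\item[\rm(F4)] $\mu(i,j)=\dfrac j{i+c}$.
\item[\rm(F5)] $\mu(i,j)=\dfrac{2i+j}{i(i^2+c)}$.
\item[\rm(F6)] $\mu(i,j)=j-m+c\,ij\,\delta_{i+j,m}$, with $m\geq2$.
\item[\rm(F7)] $\mu(i,1)=1$ for $i\geq1$, $\mu(1,j)=c-j$ for $j\geq2$, and $\mu(i,j)=0$ otherwise.
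\end{itemize}
In the last two families, $\mu$ coincides for $i+j\leq s$ with an arbitrary head of length $s\geq3$, and is given for $i+j>s$ by:
\begin{itemize}
\item[\rm(F8)] $\mu(i,1)=1$, $\mu(1,j)=s-j$, and $\mu(i,j)=0$ otherwise.
\item[\rm(F9)] $\mu(i,j)=\dfrac{j-s}{i+j-s}\left(j+\dfrac{i-s}{s-1}\right)$ if $i,j\notin\{2,\ldots,s-1\}$, and $0$ otherwise.
\end{itemize}
\end{theo}

{\bf Remarks.}
\begin{enumerate}
\item The subalgebra $\A_{1,\beta}$ of \cite{F1} has the array $j(1+\beta)-\beta$. Up to equivalence, these arrays are (F2) with $c=0$, (F3) with $m=b=1$, and (F6) with $c=0$.
\item Corollas give (F1) with $m=2$ and $c=0$. The Connes-Moscovici subalgebra has the array $\binom{i+j}{i+1}$, which is equivalent to (F4) with $c=1$.
\item If $\nabla(x_n)\neq0$ for all $n\geq2$, then (F6), (F8) and (F9) are excluded, so no head occurs.
\item The families are not claimed to be disjoint.
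\end{enumerate}

\section{Which regular series are Hopf?}

We prove $1\Longrightarrow2$. Throughout this section, $\mu$ is an array such that $\mu(1,n)\neq0$ for large $n$, and $\g=\g_\mu$. We rescale the $e_n$ freely.

\subsection{Preliminary results}

Let $L_i$ be the left multiplication by $e_i$, so that $[L_i,L_j]=C(i,j)L_{i+j}$. Let $r$ be the greatest $n$ such that $\mu(1,n)=0$, with $r=0$ if there is none. Then $r\neq1$, since $e_1$ generates $\g$. The space $\g_{\leq r}$ is the set of vectors killed by a power of $L_1$. We choose a basis $(v_k)_{k>r}$ of $\g_{>r}$ with $v_k\in\g_k$ and $v_{k+1}=L_1v_k$, and we put $L_iv_k=f_i(k)v_{i+k}$. Then $f_1=1$ and
\begin{align}
f_i(j+k)f_j(k)-f_j(i+k)f_i(k)&=C(i,j)f_{i+j}(k),\label{ff}\\
Df_j&=C(1,j)f_{j+1}.\label{Df}
\end{align}
We also put
$$N=\{v\in\g\mid L_iv=0\mbox{ for all large }i\}.$$
This is a graded submodule of $\g$. As $e_1$ generates the module $\g$, $e_1\in N$ implies $N=\g$.

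\begin{lemme}\label{deg}
\begin{enumerate}
\item If $f_m$ has degree $1$, then $f_{nm+1}$ has degree $0$ for all $n\geq0$.
\item No $f_i$ has degree $p\geq2$.
\end{enumerate}
\end{lemme}

{\bf Proof.} Suppose that $f_i$ and $f_j$ have degrees $p$ and $q$, with $pj\neq qi$. The leading term of (\ref{ff}) shows that $f_{i+j}$ has degree $p+q-1$. Starting from $f_1$, this gives the first point.

Taking $j=1$, we see that if the second point fails, then some $f_m$ has degree $2$ and $f_{m+1}$ has degree $1$. By induction $f_{nm+1}$ has degree $n$, because $2(nm+1)\neq nm$. So $f_{m(m+1)+1}$ has degree $m+1$. By the first point it has degree $0$, a contradiction. $\Box$

\subsection{The nilpotent case}

\begin{prop}\label{nil}
Suppose that each $L_i$ is killed by a power of $\mathrm{ad}(L_1)$. Then $\mu$ is equivalent to an array of {\rm(F1)}, {\rm(F2)} or {\rm(F3)}.
\end{prop}

{\bf Proof.} The formula $L_1^nL_i=\sum_p\binom np\mathrm{ad}(L_1)^p(L_i)L_1^{n-p}$ shows that $\g_{\leq r}$ is a submodule. It is proper, so it does not contain $e_1$, and $r=0$. We take $e_k=v_k$. Then $\mu(i,k)=f_i(k)$ and $Df_i=(1-f_i(1))f_{i+1}$. Each $f_i$ is killed by a power of $D$, so it is a polynomial, of degree at most $1$ by lemma \ref{deg}.

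Suppose that some $f_i$ is a constant different from $1$. Then $f_j=0$ for all $j>i$. By lemma \ref{deg}, all the $f_j$ are constant, and we obtain (F1).

Otherwise, each $f_i$ is equal to $1$ or has degree $1$. In the second case $f_{i+1}=1$, so $Df_i=1-f_i(1)$. In both cases $f_i(k)=1+d_ik$ for a scalar $d_i$. For an array of this shape, (\ref{PL}) is equivalent to
\begin{equation}\label{dd}
(j-i)d_id_j=(jd_i-id_j)d_{i+j}.
\end{equation}
If all the $d_i$ vanish, we obtain (F2) with $c=0$. If not, let $m$ be minimal with $d_m\neq0$. By (\ref{dd}), $d_j=0$ implies $d_{j+m}=0$. So $d_j=0$ unless $m$ divides $j$, and if $d_{2m}=0$ we obtain (F2). If $d_{2m}\neq0$, choose $a,b$ such that $1/d_j=a+bj$ for $j=m$ and $j=2m$. Using (\ref{dd}) with $i=m$, an induction extends this equality to all multiples of $m$. This is (F3). $\Box$

\subsection{The polynomial case}

\begin{prop}
Suppose that proposition \ref{nil} does not apply, and that every $f_i$ is eventually polynomial. Then $\mu$ is equivalent to an array of {\rm(F7)} or {\rm(F8)}.
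\end{prop}

{\bf Proof.} By the first hypothesis, $L_i\neq0$ and $C(1,i)\neq0$ for large $i$. We can assume that $C(1,i)=1$ for large $i$, and then $f_{i+1}=Df_i$. So there is $k_1$ such that $L_i$ kills $\g_{>k_1}$ for all large $i$. By lemma \ref{deg}, each $f_j$ is eventually equal to a constant $\gamma_j$. As $L_i\neq0$ for large $i$, there is a greatest $\rho\geq1$ such that $e_\rho\notin N$. Hence $e_1\notin N$, and $L_i$ kills $\g_{>\rho}$ for large $i$.

{\it First step: $\rho=1$, and $\gamma_j=0$ for $j\geq2$.} Add to the module $\g$ a vector $e_0$, with $L_je_0=e_j$, and put $\mu(j,0)=1$. For $k\geq0$ and large $i$, write $L_ie_k=P_k(i)v_{i+k}$. Applying $[L_j,L_i]$ to $e_k$, we obtain for large $i$:
$$\gamma_jP_k(i)-\mu(j,k)P_{j+k}(i)=C(j,i)P_k(i+j).$$
For $j=1$ this is $DP_k=\mu(1,k)P_{k+1}$. So all the $P_k$ are eventually polynomial, and $P_\rho$ has degree $0$. For $k=\rho$ it now gives $C(j,i)=\gamma_j$. Therefore, eventually,
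\begin{equation}\label{PP}
\gamma_j\big(P_k(i)-P_k(i+j)\big)=\mu(j,k)P_{j+k}(i).
\end{equation}
Thus, if $\mu(j,k)\neq0$ and $P_{j+k}$ has degree $p$, then $P_k$ has degree $p+1$. As $\mu(\rho,0)=1$, $P_0$ has degree $1$. If $\rho\geq2$, then $\mu(\rho-k,k)\neq0$ for some $k\geq1$, so $P_k$ has degree $1$ and $P_0$ has degree $2$, a contradiction. So $\rho=1$, and (\ref{PP}) with $k=0$ gives $\gamma_j=0$ for $j\geq2$.

{\it Second step.} On the submodule $\g_{\geq2}$, each $L_j$ is now killed by a power of $\mathrm{ad}(L_1)$. As in proposition \ref{nil}, $\g_{\geq2}\cap\g_{\leq r}$ is a submodule, and $f_j$ is polynomial on the integers $k>\max(r,1)$. For $j\geq2$ this polynomial is zero. Hence
$$\mu(i,j)=0\quad\mbox{if }i,j\geq2\mbox{ and }i+j>r.$$
Put $s=\max(r,2)$. For $j\geq s$, the scalars $\mu(1,j)$ and $\mu(j,1)$ are not both zero, as $e_{j+1}\neq0$. Moreover, (\ref{PL}) with $i=k=1$ gives
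$$\mu(j,1)\mu(1,j+1)=(\mu(1,j)-\mu(j,1))\mu(j+1,1).$$
If one of these $\mu(j,1)$ were zero, all the following ones would be zero, and $e_1\in N$. So we can assume that $\mu(1,1)=1$ and that $\mu(j,1)=1$ for $j\geq s$. Then $\mu(1,j)=c-j$ for $j\geq s$, for some $c\in K$.

If $s=2$, this is (F7). If $s=r\geq3$, then $c=s$. For $i+j=s$ and $k=1$, the left side of (\ref{PL}) vanishes, so $C(i,j)=0$. This is (F8). $\Box$

\subsection{The non polynomial case: a reduction}

In the rest of this section, some $f_i$ is not eventually polynomial, and $s\geq2$ is the smallest such index. By (\ref{Df}), for all $i\geq s$, $C(1,i)\neq0$ and $f_i$ is not eventually polynomial. We normalize $e_{i+1}=[e_1,e_i]$ for $i\geq s$, so that $f_i=D^{i-s}f_s$.

If some $v_k$ were in $N$, Newton's formula $f_s(k+l)=\sum_n(-1)^n\binom lnD^nf_s(k)$ would make $f_s$ eventually polynomial. Hence
\begin{equation}\label{NN}
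N\subseteq\g_{\leq r}\quad\mbox{and}\quad e_1\notin N.
\end{equation}

\begin{lemme}\label{gap}
If $2\leq m<s$, then $f_m$ is eventually zero.
\end{lemme}

{\bf Proof.} Otherwise, by lemma \ref{deg}, some $f_m$ with $m\geq2$ is eventually a constant $\gamma\neq0$. By (\ref{ff}), eventually
$$\gamma\big(f_s(k)-f_s(k+m)\big)=C(m,s)D^mf_s(k).$$
As $m\geq2$, this linear recurrence is not trivial. So $f_s$ is eventually an exponential polynomial. Applying $D^{i-s}$, we find a finite nonempty set $Q\subset\overline K\setminus\{0,1\}$ and nonzero polynomials $p_q$ such that, for all large $i$ and $k$,
$$f_i(k)=\sum_{q\in Q}p_q(i,k)(1-q)^iq^k.$$

Let $q,q'\in Q$, with $qq'\notin Q$. For fixed $i$ and $j$, the exponential $(qq')^k$ does not occur in the right side of (\ref{ff}). The first product of the left side contains $(1-q)^i(q(1-q'))^j(qq')^k$ with a nonzero polynomial coefficient, and this exponential determines $(q,q')$. So it cancels against a term $(q_1(1-q_2))^i(1-q_1)^j(q_1q_2)^k$ of the second product. We have proved:
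\begin{equation}\label{QQ}
qq'\notin Q\ \Longrightarrow\ \exists\, q_1,q_2\in Q,\quad q_1q_2=qq',\quad1-q_1=q(1-q').
\end{equation}

Embed $\mathbb Q(Q)$ in $\mathbb C$, and let $R$ be the greatest modulus of an element of $Q$. If $R>1$, take $q=q'$ of modulus $R$, with $|1-q|$ maximal. Then $|q_1|=R$ and $|1-q_1|=R|1-q|$, a contradiction. The same argument with minima shows that no modulus is less than $1$. So $Q$ lies on the unit circle.

In (\ref{QQ}) we now have $|1-q_1|=|1-q'|$, and $q_1\neq q'$ because $q\neq1$. Hence $q_1=1/q'$, which gives $qq'=-1$. In short, $qq'\notin Q$ implies $1/q'\in Q$ and $qq'=-1$. Fix $q'\in Q$. As $Q$ is finite and $1\notin Q$, some power $q$ of $q'$ satisfies $q\in Q$ and $qq'\notin Q$. So $1/q'\in Q$. Taking now $q=1/q'$, we obtain $1=-1$, a contradiction. $\Box$

\subsection{The case $s=2$}

Here theorem \ref{fial} applies to the Lie algebra $\g$.

\begin{prop}
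If $s=2$ and $\g$ is $\mathfrak m_0$ or $\mathfrak m_2$, then $\mu$ is equivalent to an array of {\rm(F2)}, with $m=1$.
\end{prop}

{\bf Proof.} Fix $n>\max(r,2)$. The pre-Lie algebra $B=\g_{\geq n}$ is commutative, hence associative. It acts faithfully on itself, since no $f_i$ with $i\geq n$ is eventually zero. In this representation $\mathrm{ad}(e_1)$ becomes $\mathrm{ad}(L_1)$, so it is a derivation of $B$. By lemma \ref{comm}, we can assume that $\mu(j,k)=1$ for $j,k\geq n$.

For $i\geq1$ and $j,k\geq n$, (\ref{PL}) gives $\mu(i,j+k)-\mu(i,k)=C(i,j)$. So the first difference of $k\mapsto\mu(i,k)$ has all the periods $j\geq n$, and is constant. Write $\mu(i,k)=\alpha_i+\beta_ik$ for $k\geq n$. Then $C(i,j)=\beta_ij$ and $\mu(j,i)=\alpha_i$ for $j\geq n$. Now (\ref{PL}) with $i\geq n$ gives, for all $j,k\geq1$,
$$\mu(j,k)\alpha_{j+k}=\alpha_k(\alpha_j+\beta_jk).$$
We have $\beta_1\neq0$, as $C(1,n)\neq0$. For $i=1$ and $k\geq n$, the coefficient of $k$ in (\ref{PL}) gives $(j-1)\beta_1\beta_j=C(1,j)\beta_{j+1}$. By descending induction, $\beta_j=0$ for all $j\geq2$. Then $\alpha_j\neq0$ for $j\geq2$, as $f_j$ is not eventually zero, and $\alpha_1\neq0$, as $e_1\notin N$. In the basis $(e_j/\alpha_j)$, the array is $1+(\beta_j/\alpha_j)k$. $\Box$\\

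For $\g=\w$, we have to solve the equation
\begin{equation}\label{coc}
(a+bi+j)\varphi(j)-(a+bj+i)\varphi(i)=(j-i)\varphi(i+j).
\end{equation}

\begin{lemme}\label{cocycle}
Let $b\neq0$. A sequence $\varphi$ satisfying (\ref{coc}) for all large $i,j$ is eventually equal to a polynomial solution of (\ref{coc}). The space of polynomial solutions is spanned by $a+bj$, together with $j^2$ if $(a,b)=(0,1)$, and with $j^3$ if $(a,b)=(0,2)$.
\end{lemme}

{\bf Proof.} Fix a large $i$, and eliminate $\varphi(i+j+1)$ between the equations for $(i,j+1)$ and $(i+1,j)$. We find that $A_i(j)\varphi(j+1)-B_i(j)\varphi(j)$ is eventually polynomial in $j$, where
$$A_i(j)=(j-i-1)(j+a+bi+1),\qquad B_i(j)=(j-i+1)(j+a+bi+b).$$
If $B_i/A_i$ depends on $i$, Cramer's rule shows that $\varphi$ is eventually rational. If not, its value at $i=\infty$ shows that $A_i=B_i$, whence $(a,b)=(0,-1)$. Then (\ref{coc}) says that $\varphi(i+j)=\varphi(i)+\varphi(j)$ for large $i\neq j$, and $\varphi$ is eventually affine.

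So (\ref{coc}) becomes an identity of rational functions. A pole of $\varphi$ would give a pole along a line $i+j=\mbox{constant}$ in the right side only. Hence $\varphi$ is a polynomial.

For $i=0$, we obtain $a\varphi(j)=(a+bj)\varphi(0)$, which settles the case $a\neq0$. If $a=0$, then $\varphi(0)=0$ and the equation is homogeneous, so it is enough to consider $\varphi=j^d$. For $d\geq2$, the coefficient of $ij^d$ gives $b=d-1$. For $d\geq4$, the coefficient of $i^2j^{d-1}$ gives $0=\binom d2-d$, which is false. The announced solutions are checked by expansion. $\Box$

\begin{prop}
If $s=2$ and $\g=\w$, then $\mu$ is equivalent to an array of {\rm(F3)} with $m=1$, {\rm(F4)}, {\rm(F5)} or {\rm(F6)}.
\end{prop}

{\bf Proof.} We take a basis such that $C(i,j)=j-i$. By theorem \ref{mill}, there is an isomorphism $e_j\mapsto\varphi(j)u_j$, in large degrees, from the module $\g$ to some $M_{a,b}$ with $b\neq0$. The equality $C(i,j)=j-i$ is then (\ref{coc}). By lemma \ref{cocycle}, we can take for $\varphi$ a nonzero polynomial solution of (\ref{coc}), and we put $\pi(e_j)=\varphi(j)u_j$ for all $j\geq1$.

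We claim that $\pi$ is a morphism of modules, that is to say
\begin{equation}\label{inter}
\mu(i,j)\varphi(i+j)=(a+bi+j)\varphi(j)\quad\mbox{for all }i,j\geq1.
\end{equation}
This holds if $j$ is large. By (\ref{coc}) and $C(i,j)=j-i$, it also holds if $i$ is large. Using these two cases and $L_iL_j=L_jL_i+(j-i)L_{i+j}$, we see that $\pi(L_je_k)-e_j\pi(e_k)$ is killed by $e_i$ for all large $i$. As $b\neq0$, this vector is zero, which proves the claim.

If $\varphi$ has no root in $\mathbb N^*$, then
\begin{equation}\label{dens}
\mu(i,j)=(a+bi+j)\frac{\varphi(j)}{\varphi(i+j)},
\end{equation}
which is equivalent to $(a+bi+j)/\varphi(i)$. Up to a scalar, $\varphi$ is $a+bj$, $j(j+c)$ or $j(j^2+c)$. We obtain respectively (F3) with $m=1$, (F4) after the further rescaling $c_n=n$, and (F5).

Otherwise, let $m$ be the smallest root of $\varphi$ in $\mathbb N^*$. By (\ref{NN}) and (\ref{inter}), $m\geq2$. For $(i,j)=(1,m-1)$, (\ref{inter}) gives $a+b+m-1=0$. This excludes $(a,b)=(0,1)$ and $(0,2)$, so $a+bm=0$. Hence $b=1$ and $a=-m$, and $\mu(i,j)=j-m$ for $i+j\neq m$.

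For $i+j=m$, write $\mu(i,j)=j-m+\varepsilon(i)$. Then $\varepsilon(i)=\varepsilon(m-i)$, and (\ref{PL}) in total degree $m$ reads
\begin{equation}\label{eps}
(i+j)(\varepsilon(j)-\varepsilon(i))=(j-i)\varepsilon(i+j)\qquad(i+j<m).
\end{equation}
The case $i=1$ shows that $\varepsilon$ is determined by its first two values. As $i$ and $i^2$ are solutions, $\varepsilon$ is a linear combination of them. By symmetry $\varepsilon(i)=c\,i(m-i)$, and this is (F6). $\Box$

\subsection{The case $s\geq3$}

Theorem \ref{fial} no longer applies. We shall construct a commutative product on $J=\g_{\geq s}$, prove that it is associative, and use lemma \ref{comm}.

\begin{lemme}\label{head}
We have $N=\g_2\oplus\ldots\oplus\g_s$, and $x\mapsto x\cdot e_1$ is a bijection from $J$ to $\g_{>s}$. The entries $\mu(i,j)$ with $i+j\leq s$ form a head of length $s$. For $i+j>s$, $\mu(i,j)=0$ as soon as $2\leq i<s$ or $2\leq j\leq s$.
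\end{lemme}

{\bf Proof.} The elements of $\g$ which act by zero in large degrees form a Lie ideal $I$. By lemma \ref{gap}, $I=\g_2\oplus\ldots\oplus\g_{s-1}$. Let $x\in I$ and $v\in\g$. For large $i$ we have $[e_i,x]=0$, so $e_i\cdot x=x\cdot e_i=0$ and $e_i\cdot(x\cdot v)=x\cdot(e_i\cdot v)=0$. Hence $N$ contains $I$, $I\cdot\g$ and $\g\cdot I$. If $i+j=s$, then $e_i$ or $e_j$ is in $I$. It follows that $\g_s\subseteq N$, and that $[e_i,e_j]\in I\cap\g_s=0$.

As $e_1\cdot e_1\in N$, we have for $i\geq s$:
\begin{equation}\label{shift}
e_{i+1}\cdot e_1\equiv e_1\cdot(e_i\cdot e_1)\pmod N.
\end{equation}
If one of these $e_i\cdot e_1$ were in $N$, all the following ones would be, which contradicts (\ref{NN}). This proves the first sentence. The products named in the last sentence lie in $N\cap\g_{>s}=0$. $\Box$\\

We define a product $\tr$ and three operators on $J$ by
$$(x\tr y)\cdot e_1=x\cdot(y\cdot e_1),\qquad\partial e_i=e_{i+1},\qquad\theta e_i=ie_i,\qquad\psi e_i=(i-s)e_{i-1}.$$
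The product $\tr$ is pre-Lie, with the same bracket as $\g$, and it is nonzero since $f_s\neq0$. Both sides of (\ref{shift}) have degree greater than $s$, so they are equal. This shows that $\partial=\mathrm{ad}(e_1)$ is a derivation of $\tr$. From $e_s\in N$ and $e_{i+1}=e_1\cdot e_i-e_i\cdot e_1$, an induction gives
\begin{equation}\label{psi}
x\equiv-(\psi x)\cdot e_1\pmod N\qquad(x\in J).
\end{equation}
Applying this to $[x,y]=x\cdot y-y\cdot x$, we obtain
\begin{equation}\label{psicoc}
\psi[x,y]=x\tr\psi y-y\tr\psi x.
\end{equation}

To a homogeneous multilinear map from $J^p$ to $J$ we attach the series
$$\sum\lambda(a_1,\ldots,a_p)\frac{t_1^{a_1}\ldots t_p^{a_p}}{a_1!\ldots a_p!},$$
where $\lambda(a_1,\ldots,a_p)$ is the coordinate, on the basis $(e_i)$, of the image of $(e_{s+a_1},\ldots,e_{s+a_p})$. We put $\partial_l=\partial/\partial t_l$, $\delta=\sum\partial_l$ and $E=\sum t_l\partial_l$. Applying $\partial$, $\theta$ or $\psi$ to the $l$-th argument acts on the series as $\partial_l$, $t_l\partial_l+s$ or $t_l$. The operator $\partial$ is a derivation of the map exactly when the series is fixed by $\delta$.

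\begin{lemme}\label{star}
There is a graded commutative product $*$ on $J$, of which $\partial$ is a derivation, such that
\begin{equation}\label{tr}
x\tr y=x*(\theta+1)y-\psi x*\partial y.
\end{equation}
\end{lemme}

{\bf Proof.} Let $G$ be the series of $\tr$. Put $A_1=(t_1-t_2)\partial_1$ and $A_2=(t_2-t_1)\partial_2$. These operators commute with $\delta$, preserve degrees and have their eigenvalues in $\mathbb N$. Formula (\ref{tr}) means that the series of $*$ is $H=(A_2+s+1)^{-1}G$. This defines $*$, and $\delta H=H$.

By (\ref{psicoc}), $\psi(x\tr y)-x\tr\psi y$ is symmetric in $x$ and $y$. Its series is
$$(E+s-t_2)G=(E+s-t_2\delta)G=(A_1+s)(A_2+s+1)H.$$
As $[A_1,A_2]=A_2-A_1$, the invertible operator $(A_1+s)(A_2+s+1)$ commutes with the exchange of $t_1$ and $t_2$. So $H$ is symmetric. $\Box$

\begin{lemme}\label{assoc}
The product $*$ is associative.
\end{lemme}

{\bf Proof.} Let $U_1$, $U_2$, $U_3$ be the series of $x_1*(x_2*x_3)$, $x_2*(x_1*x_3)$ and $x_3*(x_1*x_2)$, where $x_1,x_2,x_3\in J$. They are fixed by $\delta$. We have $\partial\psi=\theta-s$ and $\psi\partial=\theta+1-s$, so (\ref{tr}) gives $[x_1,x_2]=\partial(x_1*\psi x_2-\psi x_1*x_2)$. Since $\partial$ and $\theta$ are derivations of $*$, the series of $x_1\tr(x_2\tr x_3)$, $x_2\tr(x_1\tr x_3)$ and $[x_1,x_2]\tr x_3$ are $O_1U_1$, $O_2U_2$ and $O_3U_3$, where
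\begin{align*}
O_1&=\big((t_3-t_2)\partial_3+s+1\big)(E+2s+1-t_1\delta),\\
O_2&=\big((t_3-t_1)\partial_3+s+1\big)(E+2s+1-t_2\delta),\\
O_3&=(t_2-t_1)\big((t_3\partial_3+s+1)(\partial_1+\partial_2)-(t_1\partial_1+t_2\partial_2+s+1)\partial_3\big)\\
&=(t_2-t_1)\big((t_3\partial_3+s+1)\delta-\partial_3(E+2s+1)\big).
\end{align*}
The pre-Lie identity is $O_1U_1-O_2U_2-O_3U_3=0$. Collecting the terms in $E+2s+1$ and in $\delta$, we see that $O_1-O_2-O_3=0$. So the same identity holds for the series $W_l=U_l-\frac13(U_1+U_2+U_3)$.

Suppose that the $W_l$ are not all zero. Let $n$ be the lowest degree occurring in them, and let $w_l$ be their components of degree $n$. As $\delta W_l=W_l$, we have $\delta w_l=0$. After division by $n+2s+1$, the identity becomes
$$\big((t_3-t_2)\partial_3+s+1\big)w_1-\big((t_3-t_1)\partial_3+s+1\big)w_2+(t_2-t_1)\partial_3w_3=0.$$
Put $Z=(t_3-t_2)w_1+(t_1-t_3)w_2+(t_2-t_1)w_3$. This equation and its two images by cyclic permutation of the indices read
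$$\partial_3Z=s(w_2-w_1),\qquad\partial_1Z=s(w_3-w_2),\qquad\partial_2Z=s(w_1-w_3).$$
Therefore $EZ=-sZ$. As $Z$ is homogeneous of degree $n+1$, $Z=0$. So $w_1=w_2=w_3$, and their sum is zero: this is a contradiction. Hence $U_1=U_2=U_3$. $\Box$

\begin{prop}
If $s\geq3$, then $\mu$ is equivalent to an array of {\rm(F9)}.
\end{prop}

{\bf Proof.} By lemma \ref{comm}, we identify $(J,*,\partial)$ with $(z^sK[z],z^2\frac d{dz})$. Then $\psi z^i=\frac{i-s}{i-1}z^{i-1}$, and
$$z^i\tr z^j=\frac{(s-1)j+i-1}{i-1}z^{i+j}.$$
For $i\geq s$, we take $e_i=\frac{i-1}{s-1}z^i$ as a new basis vector, and we put $u_{i+1}=z^i\cdot e_1$. We also put $u_1=e_1$. By (\ref{psi}), $e_j=\frac{s-j}{s-1}u_j$ for $j>s$, and this also holds for $j=1$. For these $j$, and for $i=1$ or $i\geq s$, with $i+j>s$, we have
$$e_i\cdot u_j=\left(j+\frac{i-s}{s-1}\right)u_{i+j}.$$
Indeed, this is the formula for $\tr$ if $i,j>1$, the definition of $u_{i+1}$ if $j=1$, and (\ref{shift}) if $i=1$. Together with lemma \ref{head}, this gives (F9). $\Box$\\

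This ends the proof of $1\Longrightarrow2$.

\section{Are the nine families Hopf?}

We prove $2\Longrightarrow1$. In each family, $\mu(1,n)\neq0$ for large $n$. In (F1)--(F7), we have $S(\mu)=\mathbb N^*$: indeed $\mu(1,1)\neq0$, and for $n\geq3$ the entries $\mu(1,n-1)$ and $\mu(n-1,1)$ are not both zero. In (F8) and (F9), $S(\mu)$ contains all $n\geq s$, and the nonzero entries outside the head only involve these indices and $1$. By proposition \ref{dict}, it remains to check (\ref{PL}), and we can assume that $i<j$.

\begin{enumerate}
\item For (F1), the left side is zero. The right side is also zero, as $C(i,j)=0$ if $i+j\leq m$, and $\mu(i+j,k)=0$ otherwise.

\item For (F2) and (F3), equation (\ref{dd}) holds. If exactly one of $d_i,d_j$ is nonzero, then $d_{i+j}=0$. If both are nonzero, (\ref{dd}) is the identity $j(a+bj)-i(a+bi)=(j-i)(a+b(i+j))$.

\item If $\varphi$ is a nonzero polynomial solution of (\ref{coc}), the rational function (\ref{dens}) satisfies $C(i,j)=j-i$. It then satisfies (\ref{PL}), because $M_{a,b}$ is a module. This covers (F4) and (F5).

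\item The function $j-m$ satisfies (\ref{PL}), and the additional term of (F6) does not change $C$. In total degree $i+j+k<m$ this term does not appear. In total degree $m$ it satisfies (\ref{eps}). In higher degree it is multiplied by $\mu(i,m)=0$ or by $\mu(j,m)=0$.

\item For (F7), all the terms vanish unless $i=k=1$. In this case (\ref{PL}) is $\mu(1,j+1)=\mu(1,j)-1$.

\item For (F8) and (F9), the case $i+j+k\leq s$ only involves the head. Let $i+j+k>s$. On the left side, an entry of the head is multiplied by an entry of total degree greater than $s$ whose second index is in $\{2,\ldots,s\}$, and such an entry is zero. On the right side, $\mu(i+j,k)=0$ if $i+j<s$, and $C(i,j)=0$ if $i+j=s$. So we can replace the head by zero.

Then all the terms vanish if one of $i,j,k$ lies in $\{2,\ldots,s-1\}$. Otherwise, (F8) is checked as (F7). For (F9), each term is given by (\ref{dens}), with $a=-\frac s{s-1}$, $b=\frac1{s-1}$ and $\varphi(j)=j-s$. Indeed, no denominator vanishes, and this formula also gives $0$ at $(1,1)$. So point 3 applies.
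\end{enumerate}
Theorem \ref{main} is proved. $\Box$

\section{The Fa\`a di Bruno subalgebras}

\begin{cor}\label{fdb}
Let $X$ be any series of trees. Then $\A_X$ is a Hopf subalgebra isomorphic, as a graded Hopf algebra, to the Fa\`a di Bruno algebra if, and only if, $\A_X=\A_\mu$ with $\mu$ in {\rm(F3)} with $m=1$, {\rm(F4)}, {\rm(F5)} or {\rm(F6)}.
\end{cor}

{\bf Proof.} By the Milnor-Moore theorem, the graded dual of $\A_\mu$ is the enveloping algebra of $\g_\mu$. So the condition is that $\g_\mu\simeq\w$ as a graded Lie algebra.

This forces regularity. Otherwise $\mu(1,n)=0$ for infinitely many $n$, and $L_1$ is locally nilpotent on the module $Ke_0\oplus\g_\mu$, where $L_ie_0=e_i$. Then the vector
$$\mathrm{ad}(e_1)^n(e_2)=\sum_p(-1)^p\binom npL_1^{n-p}L_2L_1^pe_0$$
vanishes for large $n$, which is false in $\w$.

So theorem \ref{main} applies. In (F1), (F2), (F7) and (F8), the $e_i$ of large degree commute. In (F3) with $m\geq2$, $[e_1,e_{m+1}]=0$. In (F9), $[e_1,e_{s-1}]=0$. The remaining arrays are equivalent to arrays with $C(i,j)=j-i$. $\Box$

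\section{The case of non regular series}

\subsection{A family with infinitely many parameters}

In the definition of regularity, ``for all large $n$'' cannot be replaced by ``for infinitely many $n$''. Let $\Lambda$ be a linear form on $K[h]$ with $\Lambda(1)=1$. Put
$$\mu(2,j)=1\quad(j\geq1),\qquad\mu(2p+1,2q+1)=\Lambda\big(h^p(1-h)^q\big)\quad(p,q\geq0),$$
the other entries being zero. The only nontrivial case of (\ref{PL}) is $\mu(j,k)=\mu(j+2,k)+\mu(j,k+2)$ for odd $j$ and $k$, and it holds. An equivalence between two of these arrays satisfies $c_n=c_1^n$, so they give distinct Hopf subalgebras. The scalars $\mu(1,3),\mu(1,5),\ldots$ can be chosen freely.

\subsection{Universality of heads}

A head of length at least $3$ is the array of a non regular Hopf series, and it is also the beginning of regular ones, by (F8) and (F9). The position of its zeros only depends on the associated subalgebra.

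\begin{theo}\label{univ}
Let $({\cal S})$ be a finite system of polynomial equations with integer coefficients. One can construct an integer $s$ and two finite sets $\Sigma_0,\Sigma_1$ of pairs of indices such that, for any field $K$ of characteristic zero, the two following conditions are equivalent.
\begin{enumerate}
\item $({\cal S})$ has a solution in $K$.
\item There is a head of length $s$ over $K$ which vanishes on $\Sigma_0$ and does not vanish at any point of $\Sigma_1$.
\end{enumerate}
\end{theo}

A {\it marked complex} is a finite simplicial complex of dimension $2$, in which some triangles are marked. A {\it realization} is a family of maps $c_\sigma:\sigma\to K^*$, indexed by the nonempty faces, such that $c_\tau|_\sigma$ is proportional to $c_\sigma$ for $\sigma\subset\tau$, and $\sum_{x\in\sigma}c_\sigma(x)=0$ for every marked $\sigma$.

\begin{lemme}\label{complex}
One can construct a marked complex which has a realization over $K$ exactly when $({\cal S})$ has a solution in $K$.
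\end{lemme}

{\bf Proof.} We take a union of $2$-skeleta of simplices, whose vertex sets we call {\it charts}. Up to scalars, a realization amounts to a nowhere vanishing function on each chart, these functions being proportional on the intersections. We denote a vertex and its value by the same letter. We start from a main chart, in which one vertex is normalized to $1$. The following conditions can be imposed by adding vertices and charts.
\begin{enumerate}
\item $x+y+z=0$, for distinct vertices of a chart: mark the triangle.
\item $x=x'$: add $p,q$, with $x+p+q=0$ and $x'+p+q=0$. So variables can be duplicated, and need not be distinct in the other conditions.
\item $y/x=y'/x'$, for four distinct vertices of the main chart: take new vertices $p,q$ and two new charts, meeting in $\{p,q\}$. The first one meets the main chart in $\{x,y\}$, and we impose $p=x$ and $q=y$ in it. The second one does the same with $\{x',y'\}$. So products can be expressed.
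\item $t'=t+3x$, with the side condition $t+x\neq0$: add $p,z$, with $x+x+p=0$, $x+t+z=0$ and $p+t'+z=0$.
\end{enumerate}
Replace each unknown of $({\cal S})$ by a sum of two nonzero unknowns. Write each equation as $M_1+\ldots+M_k=M'_1+\ldots+M'_l$, where the terms are monomials with coefficient $1$, possibly repeated. These monomials are expressed by point 3. Take a new vertex $t_0=t'_0$, and impose $t_i=t_{i-1}+3M_i$, $t'_j=t'_{j-1}+3M'_j$ and $t_k=t'_l$. A realization then gives a solution. Conversely, a solution gives a realization, since the nonvanishing conditions only exclude finitely many values of each $t_0$. $\Box$\\

{\bf Proof of theorem \ref{univ}.} Let $1,\ldots,n$ be the vertices of the complex of lemma \ref{complex}. Put $d_x=2+8\cdot2^x$ for $1\leq x\leq n+1$, $d_\sigma=\sum_{x\in\sigma}d_x$ for a face $\sigma$, and $s=d_{n+1}$. We consider the graded space $\g$ with the following basis:
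$$\begin{array}{c|c|l}
\mbox{vector}&\mbox{degree}&\mbox{range}\\ \hline
\ell_i&i&1\leq i\leq8\\
o_a&1+8a&1\leq a\leq2^{n+1}\\
u_x&d_x&1\leq x\leq n+1\\
r_\sigma&1+d_\sigma&\sigma\mbox{ a nonempty unmarked face}\\
w_\sigma&2+d_\sigma&\sigma\mbox{ a nonempty face}
\end{array}$$
Residues modulo $8$ and binary expansions show that these degrees are distinct. The greatest one is $s$. We put $e=\ell_1=o_0=r_\emptyset$, and we write $r_x$ for $r_{\{x\}}$ and $\sigma x$ for $\sigma\cup\{x\}$.

Given a realization, we define the following products, whenever $x\notin\sigma$ and the vector on the right side exists:
\begin{gather*}
\ell_i\cdot\ell_j=\ell_{i+j},\qquad\ell_8\cdot o_a=o_{a+1},\qquad o_a\cdot o_b=(-1)^bu_x\ \mbox{ if }a+b=2^x,\\
u_x\cdot r_\sigma=r_{\sigma x},\qquad u_x\cdot w_\sigma=\frac{c_{\sigma x}|_\sigma}{c_\sigma}\,w_{\sigma x},\qquad r_x\cdot r_\sigma=c_{\sigma x}(x)w_{\sigma x}.
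\end{gather*}
Let $\Sigma_1$ be the set of the corresponding pairs of degrees. We also put
$$e\cdot r_\sigma=-\sum_{x\in\sigma}c_\sigma(x)\,w_\sigma\qquad(\sigma\neq\emptyset).$$
All the other products are zero, and $\Sigma_0$ is the set of all the other pairs $(i,j)$ with $i+j\leq s$. The sets $\Sigma_0$ and $\Sigma_1$ only depend on the marked complex.\\

$1\Longrightarrow2$. The algebra $\g$ is generated by $e$, and its products of degree $s$ are symmetric. We have to check that $[L_p,L_q]=L_{[p,q]}$, where $L_p$ is the left multiplication by $p$. The $w_\sigma$, and the $r_\sigma$ with $|\sigma|\geq2$, act by zero. Modulo these vectors and up to antisymmetry, the only nonzero brackets of basis vectors are
$$[\ell_8,o_a]=o_{a+1},\qquad[u_x,e]=r_x.$$
Let $I'$ be spanned by the $r_\sigma$ and $w_\sigma$ with $\sigma\neq\emptyset$. Let $I''$ be spanned by the $\ell_i$, $o_a$ and $u_x$ different from $e$. These spaces are stable under all the $L_p$, and $I'\cap I''=0$. So it is enough to work in the two quotients.

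On $\g/I'$, the $u_x$ and $r_x$ act by zero. For $p\neq q$, the only nonzero composites $L_pL_q$ are among the $L_{\ell_i}L_{\ell_j}$ with $i,j\leq7$, which are symmetric in $i$ and $j$, and the $L_{o_a}L_{\ell_8}=-L_{o_{a+1}}$.

On $\g/I''$, the $\ell_i$ and $o_a$ different from $e$ act by zero. The composite of two operators among $L_e$ and the $L_{r_x}$ is zero. The proportionality conditions show that $L_{u_x}$ commutes with $L_{u_y}$ and with $L_{r_y}$. Finally, if $\tau=\sigma x$ is a face,
$$[L_{u_x},L_e]r_\sigma=-\sum_{y\in\sigma}c_\tau(y)w_\tau+\sum_{y\in\tau}c_\tau(y)w_\tau=L_{r_x}r_\sigma.$$
When $\tau$ is marked, this is still correct, since $u_x\cdot r_\sigma$ and the second sum are both zero. On the other basis vectors, both operators vanish.\\

$2\Longrightarrow1$. Consider a head with this pattern, and name its basis vectors as above. The vector $r'_x=[u_x,e]$ is a nonzero multiple of $r_x$. By the pattern, $[u_y,u_x]$ and $[u_y,r'_x]$ act by zero, so $L_{u_y}$ commutes with $L_{u_x}$ and with $L_{r'_x}$. Put $L_\sigma=\prod_{y\in\sigma}L_{u_y}$, and define $c_\sigma(x)$, for $x\in\sigma$, by
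$$L_{\sigma\setminus\{x\}}(r'_x\cdot e)=c_\sigma(x)w_\sigma.$$
These scalars are nonzero, by the definition of $\Sigma_1$. Applying $L_{\tau\setminus\sigma}$ shows that $c_\tau|_\sigma$ is proportional to $c_\sigma$. If $\sigma$ is marked, then $L_\sigma$ kills both $e$ and $e\cdot e$, so
$$0=[L_\sigma,L_e]e=\sum_{x\in\sigma}c_\sigma(x)w_\sigma.$$
We have obtained a realization, and lemma \ref{complex} concludes. $\Box$\\

{\bf Remark.} In particular, deciding which patterns of zeros occur among heads over $\mathbb Q$ is at least as hard as Hilbert's tenth problem over $\mathbb Q$.

\begin{thebibliography}{99}
\bibitem{BK} C. Bergbauer and D. Kreimer, {\it Hopf algebras in renormalization theory: locality and Dyson-Schwinger equations from Hochschild cohomology}, arXiv:hep-th/0506190.
\bibitem{Ch} F. Chapoton, {\it Classification of some simple graded pre-Lie algebras of growth one}, arXiv:math/0209105.
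\bibitem{CL} F. Chapoton and M. Livernet, {\it Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no. 8, 395--408.
\bibitem{CK} A. Connes and D. Kreimer, {\it Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. {\bf 199} (1998), 203--242.
\bibitem{DFY} W. T. Dugan, L. Foissy and K. Yeats, {\it Sequences of trees and higher-order renormalization group equations}, arXiv:2209.06576.
\bibitem{Fi} A. Fialowski, {\it Classification of graded Lie algebras with two generators}, Moscow Univ. Math. Bull. {\bf 38} (1983), 76--79.
\bibitem{F1} L. Foissy, {\it Fa\`a di Bruno subalgebras of the Hopf algebra of planar trees from combinatorial Dyson-Schwinger equations}, Adv. Math. {\bf 218} (2008), 136--162.
\bibitem{F2} L. Foissy, {\it Systems of Dyson-Schwinger equations}, arXiv:0909.0358.
\bibitem{F3} L. Foissy, {\it General Dyson-Schwinger equations and systems}, arXiv:1112.2606.
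\bibitem{F4} L. Foissy, {\it Multigraded Dyson-Schwinger systems}, arXiv:1511.06859.
\bibitem{KCB} X. Kong, H. Chen and C. Bai, {\it Classification of graded left-symmetric algebraic structures on Witt and Virasoro algebras}, Internat. J. Math. {\bf 22} (2011), 201--222.
\bibitem{Mi} D. V. Millionshchikov, {\it Graded thread modules over the positive part of the Witt (Virasoro) algebra}, Springer Proc. Math. Stat. {\bf 273} (2018), arXiv:1705.06076.
\bibitem{Mn} N. E. Mn\"ev, {\it The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. {\bf 1346} (1988), 527--543.
\bibitem{OG} J.-M. Oudom and D. Guin, {\it On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory {\bf 2} (2008), 147--167.
\end{thebibliography}

\end{document}
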